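\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\Dqc}{\mathsf{D}_{\mathrm{qc}}}
\newcommand{\AB}{\textup{(AB6$^+$)}}
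\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\title[Left complete dg categories and the K\"unneth formula]{On the tensor product of left complete dg categories and the K\"unneth formula for algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the K\"unneth formula $\Dqc(X)\boxtimes\Dqc(Y)\cong\Dqc(X\times Y)$ for all quasi-compact quasi-separated algebraic stacks over a commutative ring, and for countable increasing unions of these. Neither factor has to be compactly generated or dualisable, so the formula covers classifying stacks and moduli of bundles in positive characteristic. It follows from a general theorem: the tensor product of well generated dg categories with left complete t-structures is left complete whenever the coconnective objects of both factors satisfy Grothendieck's axiom AB6. Over a field, we deduce that the completed derived category takes the tensor product of locally coherent Grothendieck categories to the well generated tensor product.
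\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that the tensor product of well generated dg categories computes products of algebraic stacks, with no condition on their stabilisers or their cohomological dimension. The tensor product $\boxtimes$ was constructed in the dg setting by Lowen and Ramos Gonz\'alez \cite{LRG}, who propose it as a product of noncommutative spaces. It is the linear form of Lurie's tensor product of presentable categories \cite{HA}. The basic test of this interpretation is whether the external product functor
\begin{equation}\label{eq:kunneth}
\Dqc(X)\boxtimes\Dqc(Y)\longrightarrow\Dqc(X\times_kY)
\end{equation}
is an equivalence for stacks $X$ and $Y$ over a ring $k$. The product is the derived one, which agrees with the usual one if a factor is flat over $k$.

This is known for quasi-compact separated schemes by To\"en \cite{Toen}, for perfect stacks by Ben-Zvi, Francis and Nadler \cite{BFN}, and for QCA stacks in characteristic zero by Drinfeld and Gaitsgory \cite{DG}. In all these cases the factors are dualisable, and \eqref{eq:kunneth} is an equivalence for formal reasons as soon as one factor is. In positive characteristic this route is usually closed. Hall, Neeman and Rydh showed that $\Dqc(B\mathbb{G}_a)$ has no nonzero compact object \cite{HNR}. For noetherian stacks with quasi-affine diagonal, Stefanich showed that $\Dqc$ is dualisable only if the reduced identity components of all stabilisers in positive characteristic are tori \cite{St2}. The closest earlier result is \cite[Thm 1.0.6]{St1}. For quasi-compact geometric stacks with quasi-affine diagonal, it says that \eqref{eq:kunneth} and its relative version become equivalences \emph{after left completion}. The completion is removed there when the structure sheaves of the base and of one factor are compact and truncated.

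Our main geometric result is that the completion can always be removed, and that the diagonals of the factors need not be quasi-affine (Theorem \ref{thm:kunneth} and Corollary \ref{cor:relative}):

\begin{theorem}\label{intro:stacks}
Let $X$ and $Y$ be quasi-separated algebraic stacks over a commutative ring $k$, each of them a countable union of quasi-compact open substacks. Then \eqref{eq:kunneth} is an equivalence. If $X$ and $Y$ map to a third such stack $S$ with quasi-affine diagonal, then
\[
\Dqc(X)\boxtimes_{\Dqc(S)}\Dqc(Y)\cong\Dqc(X\times_SY).
\]
The same holds for quasi-compact spectral geometric stacks with quasi-affine diagonal.
\end{theorem}

To our knowledge this is new already for $X=Y=B\mathbb{G}_a$ or $B\mathrm{GL}_2$ over $\mathbb{F}_p$. It also applies to $\mathrm{Bun}_G$ of a curve, in any characteristic.

The reason is a property of the tensor product itself. We call a well generated dg category a \emph{t-category} if it carries a right complete t-structure compatible with filtered colimits. It satisfies \AB{} if products distribute over filtered colimits of \emph{coconnective} objects. Distributivity for all objects would be equivalent to dualisability \cite{Ef}, but \AB{} is much weaker, and it descends along flat covers. We show (Theorem \ref{thm:main}):

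\begin{theorem}\label{intro:main}
If $\C$ and $\D$ are left complete t-categories satisfying \AB, then so is $\C\boxtimes\D$.
\end{theorem}

On such categories, then, Lurie's completed tensor product \cite[\S C.4.6]{SAG} is the ordinary one. The hypothesis cannot be dropped even from one factor (Example \ref{ex:fan}).

The introduction of \cite{LRG} raises the problem of relating $\boxtimes$ to the tensor product of Grothendieck categories from \cite{LRS}. Write $\widehat\Der(\G)$ for the left completion of the derived category of $\G$. We obtain (Theorem \ref{thm:abelian}):

\begin{theorem}\label{intro:abelian}
For locally coherent Grothendieck categories $\G$ and $\HH$ over a field,
\[
\widehat\Der(\G)\boxtimes\widehat\Der(\HH)\cong\widehat\Der(\G\boxtimes\HH).
\]
\end{theorem}

The proof of Theorem \ref{intro:main} first replaces the factors by compactly generated categories whose compact objects are closed under convergent infinite constructions. Its central step is Lemma \ref{lem:efface}: a map from $c\boxtimes d$ to a $(2n-1)$-connective object can be killed by modifying $c$ and $d$ \emph{separately} in degrees $\geq n$. Infinitely many such modifications converge in each factor, and this forces convergence in the tensor product.

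\begin{remarks}\leavevmode
\begin{enumerate}
\item The retraction in \S\ref{sec:enlarge} is a truncated version of the usual one for continuous categories \cite{JJ}, \cite[\S 21.1.2]{SAG}. Our use of Cauchy towers is in the spirit of \cite{Nee}. The t-structures in \S\ref{sec:noncompact} are defined by a filtration by supports, as in \cite{AJS}. Proposition \ref{prop:descent} plays the part of the completed K\"unneth formula of \cite{St1}. The main new ingredients are in \S\S\ref{sec:refine}--\ref{sec:infinite}.
\item We do not know whether the countability hypothesis in Theorem \ref{intro:stacks} is needed.
\end{enumerate}
\end{remarks}

\section{Well generated dg categories with t-structures}

Throughout, $k$ is a commutative ring. The proofs apply unchanged to a connective commutative ring spectrum, which is the case needed for spectral stacks. This section collects the background we use.

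\subsection{The tensor product}

We regard pretriangulated dg categories as stable $k$-linear $\infty$-categories \cite{Cohn}. The well generated ones are then the presentable ones, and the tensor product of \cite{LRG} is the tensor product over $\Der(k)$ of \cite{HA}. Limits and colimits are homotopy limits and colimits. We write $\map(x,y)\in\Der(k)$ for the mapping complex, $\Map$ for its underlying space and $\Hom$ for its $\pi_0$. We need two standard properties of $\boxtimes$ \cite{LRG}, \cite[\S 4.8]{HA}.

\begin{enumerate}
\item[(T1)] If $\W\subseteq\C$ and $\W'\subseteq\D$ are localising subcategories generated by sets, then $\C/\W\boxtimes\D/\W'$ is the quotient of $\C\boxtimes\D$ by the localising subcategory generated by the $x\boxtimes y$ with $x\in\W$ or $y\in\W'$.
\item[(T2)] For $\Q$ small, $\C\boxtimes\Ind\Q$ is the category of $k$-linear exact functors $\Phi\colon\Q^{\mathrm{op}}\to\C$, and $\map(x\boxtimes d,\Phi)=\map(x,\Phi(d))$ for $d\in\Q$. In particular, $\Ind\PP\boxtimes\Ind\Q$ is compactly generated by the $c\boxtimes d$ with $c\in\PP$ and $d\in\Q$, and
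\[
\map(c\boxtimes d,x\boxtimes y)=\map(c,x)\otimes_k\map(d,y).
\]
\end{enumerate}

\subsection{Left completion}

We index t-structures homologically. Objects of $\C_{\geq n}$ are \emph{$n$-connective}, and those of $\C_{\geq0}$ and $\C_{\leq0}$ are \emph{connective} and \emph{coconnective}.

\begin{definition}
A \emph{t-category} is a well generated dg category $\C$ with an accessible t-structure such that $\C_{\leq0}$ is closed under filtered colimits and $\bigcap_n\C_{\leq -n}=0$. We put $\C_\infty=\bigcap_n\C_{\geq n}$.
\end{definition}

In a t-category every object $x$ is the colimit of the $\tau_{\geq-n}x$. By \cite[Thm C.4.2.1, \S D.2.2]{SAG}, the tensor product of two t-categories is a t-category with
\begin{equation}\label{eq:aisle}
(\C\boxtimes\D)_{\geq0}=\C_{\geq0}\otimes_{\Der(k)_{\geq0}}\D_{\geq0}.
\end{equation}
In particular, its connective part is generated under colimits by the $x\boxtimes y$ with $x$ and $y$ connective.

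The \emph{left completion} of $\C$ is the t-category $\widehat\C=\lim_n\C_{\leq n}$ of towers $(Y_n)$ with $\tau_{\leq n}Y_{n+1}\cong Y_n$ \cite[Prop 1.2.1.17]{HA}. The functor $\C\to\widehat\C$ is cocontinuous and t-exact, has kernel $\C_\infty$, and is an equivalence on each $\C_{\leq n}$. It is natural for right t-exact cocontinuous functors. We call $\C$ \emph{left complete} if it is an equivalence. Its right adjoint is $(Y_n)\mapsto\lim Y_n$, so
\begin{equation}\label{eq:converge}
\widehat\C\cong\C/\C_\infty\quad\text{provided that}\quad\tau_{\leq m}\lim_nY_n\cong Y_m\ \text{ for all $(Y_n)\in\widehat\C$ and all $m$.}
\end{equation}
A limit of t-categories along t-exact cocontinuous functors is a t-category in which truncations are computed componentwise. Left completion commutes with such limits.

\begin{lemma}\label{lem:quotient}
Let $\B$ and $\C$ be t-categories with $\widehat\B\cong\B/\B_\infty$. Then $\C\boxtimes\B\to\C\boxtimes\widehat\B$ induces an equivalence of left completions.
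\end{lemma}

\begin{proof}
By (T1) the functor is the quotient by a subcategory $\W\subseteq(\C\boxtimes\B)_\infty$. Identify the quotient with $\W^\perp$, which contains every $(\C\boxtimes\B)_{\leq n}$. The connective part of the quotient is generated by the image of $(\C\boxtimes\B)_{\geq0}$. Hence an object of $\W^\perp$ is $n$-truncated in the quotient exactly when it is $n$-truncated in $\C\boxtimes\B$.
\end{proof}

A tower $\cdots\to a_1\to a_0$ is \emph{Cauchy} if $\cone(a_{n+1}\to a_n)\in\C_{\geq r_n}$ with $r_n\to\infty$.

\begin{lemma}\label{lem:cauchy}
Let $\C$ be left complete.
\begin{enumerate}
\item If $(a_n)$ is Cauchy and $r_n\geq r$ for all $n$, then $\cone(\lim a_n\to a_0)\in\C_{\geq r}$.
\item If $C_m\in\C_{\geq m}$, then $\prod_{m\geq n}C_m\cong\bigoplus_{m\geq n}C_m\in\C_{\geq n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $m$ the tower $(\tau_{\leq m}a_n)_n$ is eventually constant. The stable values form an object $a$ of $\widehat\C=\C$, and $a=\lim_m\lim_n\tau_{\leq m}a_n=\lim_na_n$. Thus $\tau_{\leq m}a\cong\tau_{\leq m}a_n$ for $n\gg0$, which gives (1). For (2), apply this to the tower of finite products.
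\end{proof}

\subsection{The axiom \AB}

Let $M=(M_i\colon J_i\to\C)_{i\in I}$ be a set-indexed family of filtered diagrams in a t-category. Put
\[
\Delta(M)=\fib\Big(\colim_{(j_i)\in\prod J_i}\ \prod_{i\in I}M_i(j_i)\longrightarrow\prod_{i\in I}\colim_{J_i}M_i\Big).
\]
This construction is exact in $M$. It commutes with exact functors that preserve products and filtered colimits. If $M$ takes values in $\C_{\leq n}$, then $\Delta(M)\in\C_{\leq n}$. It vanishes in $\Der(k)$, and hence in every compactly generated category.

\begin{definition}
A t-category $\C$ satisfies \AB{} if $\Delta(M)=0$ whenever $M$ takes values in $\C_{\leq0}$.
\end{definition}

The condition depends only on $\C_{\leq0}$, so it holds for $\C$ if and only if it holds for $\widehat\C$.

\begin{example}\label{ex:coherent}
If $\G$ is a locally coherent Grothendieck category, then $\Der(\G)$ and $\widehat\Der(\G)$ satisfy \AB. Indeed, for $a$ finitely presented the functors $\mathrm{Ext}^j(a,-)$ preserve filtered colimits. So the functors $\map(a,-)$ preserve products and filtered colimits in $\Der(\G)_{\leq0}$, and together they detect zero objects there.
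\end{example}

\section{The tensor product of left complete t-categories}

This section contains the proof of Theorem \ref{intro:main}. In \S\ref{sec:enlarge} we write each factor as a retract of the left completion of a compactly generated category. In \S\S\ref{sec:refine}--\ref{sec:infinite} we prove the theorem for these completions, and in \S\ref{sec:conclusion} we pass to retracts.

\subsection{Enlargements}\label{sec:enlarge}

Let $\C$ be a left complete t-category. Truncations and countable products are accessible functors. By uniformisation (see \cite[Thm 2.19]{AR} and \cite[\S 5.4]{HTT}) there is an uncountable regular cardinal $\kappa$ such that $\C$ is $\kappa$-compactly generated and its $\kappa$-compact objects are closed under these operations.

Let $\PP$ consist of the $\kappa$-compact objects that are $m$-connective for some $m$. It is an essentially small thick subcategory, closed under truncations. By Lemma \ref{lem:cauchy} it contains the limits of its Cauchy towers. We call $\A=\Ind\PP$ an \emph{enlargement} of $\C$. It is a t-category with $\A_{\geq n}=\Ind(\PP_{\geq n})$ and $\A_{\leq n}=\Ind(\PP_{\leq n})$. The inclusion of $\PP$ extends to a t-exact cocontinuous functor $F\colon\A\to\C$, which induces $\widehat F\colon\widehat\A\to\C$.

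\begin{proposition}\label{prop:retract}
If $\C$ satisfies \AB, then $\widehat F$ has a $k$-linear, right t-exact left adjoint $S$, and the unit $\mathrm{id}\to\widehat FS$ is an equivalence.
\end{proposition}

\begin{proof}
The right adjoint $G$ of $F$ is the identity on $\PP$ and preserves $\kappa$-filtered colimits. Each $y\in\C_{\geq m}$ is a $\kappa$-filtered colimit of objects of $\PP$, so $FGy\cong y$. For arbitrary $y$ we have $Gy\cong\colim_mG\tau_{\geq-m}y$, because each object of $\PP$ is $m'$-connective for some $m'$. Hence $FG\cong\mathrm{id}$.

Let $X_i=\colim_{j\in J_i}p_{ij}$ be objects of $\A_{\leq n}$, with $J_i$ filtered and $p_{ij}\in\PP_{\leq n}$. Since $\A$ is compactly generated,
\[
\prod_iX_i\cong\colim_{(j_i)}\prod_iGp_{ij_i}\cong\colim_{(j_i)}G\Big(\prod_ip_{ij_i}\Big).
\]
Applying $F$ and then \AB{} gives $F(\prod X_i)\cong\prod FX_i$. Thus $F\colon\A_{\leq n}\to\C_{\leq n}$ preserves limits and filtered colimits, and has a left adjoint $S_n$. This left adjoint is fully faithful, because the right adjoint $G$ is.

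For $y\in\C$, the object $Y_n=S_n\tau_{\leq n}y$ corepresents $\Map(y,F-)$ on $\A_{\leq n}$. Therefore $\tau_{\leq n}Y_{n+1}\cong Y_n$, compatibly with the universal maps $y\to FY_n$, and these identify $FY_n$ with $\tau_{\leq n}y$. We obtain an object $Sy=(Y_n)$ of $\widehat\A$ and an equivalence $y\to\widehat FSy$. The induced map
\[
\Map(Sy,Z)\longrightarrow\Map(y,\widehat FZ)
\]
is an equivalence for truncated $Z$. It is then one for all $Z$, by taking the limit over the Postnikov tower. So $S$ is left adjoint to $\widehat F$. It is right t-exact because $\widehat F$ is left t-exact. It is $k$-linear because the canonical map $S(V\otimes y)\to V\otimes Sy$ is an equivalence for $V=k$, and hence for all $V\in\Der(k)$.
\end{proof}

\subsection{Refinements in two variables}\label{sec:refine}

Until the end of \S\ref{sec:infinite} we fix enlargements $\A=\Ind\PP$ and $\B=\Ind\Q$ of two left complete t-categories, and put $\E=\A\boxtimes\B$. The letters $a,c$ denote objects of $\PP$, and $b,d$ objects of $\Q$.

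\begin{definition}
A morphism in $\PP$ or $\Q$ is an \emph{$n$-refinement} if its cone is $n$-connective. A morphism $f\colon c\boxtimes d\to X$ in $\E$ is \emph{$n$-effaceable} if there are $n$-refinements $a\to c$ and $b\to d$ such that $f$ vanishes on $a\boxtimes b$.
\end{definition}

By the octahedral axiom, $n$-refinements are closed under composition. In one variable, the equality $\A_{\geq n}=\Ind(\PP_{\geq n})$ says that
\begin{equation}\label{eq:onevar}
X\in\A_{\geq n}\iff\text{every map $c\to X$ vanishes on some $n$-refinement of $c$.}
\end{equation}
Here is the substitute in two variables.

\begin{lemma}\label{lem:efface}
Let $X\in\E$.
\begin{enumerate}
\item If $X\in\E_{\geq2n-1}$, then every map $c\boxtimes d\to X$ is $n$-effaceable.
\item If every map $c\boxtimes d\to X$ is $1$-effaceable, then $X\in\E_{\geq1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\K_n$ be the class of objects $X$ for which all maps $c\boxtimes d\to X$ are $n$-effaceable. It is closed under filtered colimits, since $c\boxtimes d$ is compact. It is also closed under extensions $X'\to X\to X''$: refine once to kill the map to $X''$, lift to $X'$, and refine again.

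(1) The objects $X$ with $X[j]\in\K_n$ for all $j\geq0$ are closed under finite sums, cones and filtered colimits, hence under all colimits. So it suffices to treat $X=x\boxtimes y[N]$ with $x\in\PP_{\geq0}$, $y\in\Q_{\geq0}$ and $N\geq2n-1$. By (T2), a map $f\colon c\boxtimes d\to X$ is an element of
\[
\pi_{-N}\big(\map(c,x)\otimes_k\map(d,y)\big).
\]
It comes from $\pi_{-N}(U\otimes_kV)$ for some maps $U\to\map(c,x)$ and $V\to\map(d,y)$, where $U$ and $V$ are finite cell modules. (For a ring $k$, these are bounded complexes of finitely generated free modules.) Let $U'\subseteq U$ and $V'\subseteq V$ be the subcomplexes formed by the cells of dimension $\leq-n$.

The map $U'\to\map(c,x)$ corresponds to a map $c\to U'^\vee\otimes x$, whose target lies in $\PP_{\geq n}$. Its fibre $a\to c$ is an $n$-refinement, and $U\to\map(a,x)$ factors through $U/U'$. Define $b\to d$ in the same way. The restriction of $f$ to $a\boxtimes b$ then comes from $\pi_{-N}(U/U'\otimes_kV/V')$. This group is zero, since the tensor product is $(2-2n)$-connective and $-N<2-2n$.

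(2) By (1) and closure under extensions, $Y=\tau_{\leq0}X$ lies in $\K_1$. Suppose that $Y\neq0$, and let $i\leq0$ be maximal with $\pi_iY\neq0$. There is a nonzero map $f\colon c\boxtimes d\to Y$ with $c\in\PP_{\geq i}$ and $d\in\Q_{\geq0}$. Choose $1$-refinements $a\to c$ and $b\to d$ which kill it. Then $a\in\PP_{\geq i}$. The cone of $a\boxtimes b\to c\boxtimes d$ is an extension of $a\boxtimes\cone(b\to d)$ and $\cone(a\to c)\boxtimes d$, so it is $(i+1)$-connective. As $f$ factors through this cone and $Y\in\E_{\leq i}$, we get $f=0$, a contradiction.
\end{proof}

\subsection{Convergence of Postnikov towers}

\begin{proposition}\label{prop:converge}
We have $\widehat\E\cong\E/\E_\infty$, $\widehat\A\cong\A/\A_\infty$ and $\widehat\B\cong\B/\B_\infty$.
\end{proposition}

\begin{proof}
We check \eqref{eq:converge} for $\E$. After a shift we may take $m=0$. Let $(Y_n)\in\widehat\E$, and put $Z_n=\fib(Y_n\to Y_0)$ for $n\geq0$. Then $Z_0=0$, and $X_n=\fib(Z_{n+1}\to Z_n)$ lies in $\E_{\geq n+1}$. We must show that $Z=\lim Z_n$ is $1$-connective. By Lemma \ref{lem:efface}(2), it is enough to show that every $f\colon c\boxtimes d\to Z$ is $1$-effaceable.

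Let $F_n$ be the fibre of $c\boxtimes d\to Z_n$. Then $F_0=c\boxtimes d$ and $\lim F_n=\fib(f)$, and there are fibre sequences
\[
F_{n+1}\longrightarrow F_n\longrightarrow X_n.
\]
We construct towers $(a_n)$ and $(b_n)$, and a map of towers $a_n\boxtimes b_n\to F_n$, starting from the identity of $c\boxtimes d$. Put $r_n=\lfloor n/2\rfloor+1$, so that $2r_n-1\leq n+1$. Given $a_n\boxtimes b_n\to F_n$, Lemma \ref{lem:efface}(1) provides $r_n$-refinements $a_{n+1}\to a_n$ and $b_{n+1}\to b_n$ which kill the composite to $X_n$. A choice of nullhomotopy gives a commutative square
\[
\begin{array}{ccc}
a_{n+1}\boxtimes b_{n+1}&\longrightarrow&F_{n+1}\\
\downarrow&&\downarrow\\
a_n\boxtimes b_n&\longrightarrow&F_n.
\end{array}
\]
These squares define a map of towers.

The towers $(a_n)$ and $(b_n)$ are Cauchy, so they have limits $a\in\PP$ and $b\in\Q$. By Lemma \ref{lem:cauchy}(1), $a\to c$ and $b\to d$ are $1$-refinements. The map $a\boxtimes b\to c\boxtimes d$ factors as
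\[
a\boxtimes b\longrightarrow\lim_n(a_n\boxtimes b_n)\longrightarrow\lim_nF_n=\fib(f)\longrightarrow c\boxtimes d.
\]
Hence $f$ vanishes on $a\boxtimes b$.

For $\A$ and $\B$, omit the second variable and use \eqref{eq:onevar} in place of Lemma \ref{lem:efface}.
\end{proof}

\subsection{Infinitely connective objects}\label{sec:infinite}

Let $\W\subseteq\E_\infty$ be the localising subcategory generated by the $x\boxtimes y$ with $x\in\A_\infty$ or $y\in\B_\infty$. By (T1) and Proposition \ref{prop:converge}, $\widehat\A\boxtimes\widehat\B\cong\E/\W$. We now show that $\W$ is all of $\E_\infty$.

\begin{lemma}\label{lem:uniform}
Let $c_0\to c_1\to\cdots$ and $d_0\to d_1\to\cdots$ be sequences in $\PP$ and $\Q$. Let $X\in\E_\infty$, and let $f_n\colon c_n\boxtimes d_n\to X$ be arbitrary maps. There are maps of sequences $a_\bullet\to c_\bullet$ in $\PP$ and $b_\bullet\to d_\bullet$ in $\Q$ such that each $f_n$ vanishes on $a_n\boxtimes b_n$ and
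\[
\cone\big(\colim_na_n\boxtimes b_n\longrightarrow\colim_nc_n\boxtimes d_n\big)\in\W.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:efface}(1), $f_m$ is killed by a pair of $m$-refinements. Let $c_m\to C_m$ and $d_m\to D_m$ be their cones. The products $\prod_{m\geq n}C_m$ exist in $\PP$ and are $n$-connective, by Lemma \ref{lem:cauchy}(2). They form a sequence under the projections, and the composites $c_n\to c_m\to C_m$ define a map of sequences $c_n\to\prod_{m\geq n}C_m$. Let $a_n$ be its fibre, and define $b_n$ likewise.

The map $a_n\to c_n$ factors through $\fib(c_n\to C_n)$, and similarly for $b_n$. So $f_n$ vanishes on $a_n\boxtimes b_n$. In $\A$, the cone of $\colim a_n\to\colim c_n$ is $\colim_n\prod_{m\geq n}C_m$, which lies in $\A_\infty$. The same holds in $\B$. Since $\colim(a_n\boxtimes b_n)=(\colim a_n)\boxtimes(\colim b_n)$, the last assertion follows.
\end{proof}

\begin{proposition}\label{prop:separated}
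We have $\W=\E_\infty$. Hence $\widehat\A\boxtimes\widehat\B\cong\widehat\E$ as t-categories.
\end{proposition}

\begin{proof}
Every object of $\E_\infty$ is an extension of an object of $\W$ and an object of $\W^\perp\cap\E_\infty$. So let $X\in\W^\perp\cap\E_\infty$. We show that every $f\colon c\boxtimes d\to X$ is zero, which gives $X=0$.

Apply Lemma \ref{lem:uniform} to the constant sequences and the maps $f_n=f$. We obtain sequences $a_\bullet$ and $b_\bullet$ such that $f$ vanishes on each $a_n\boxtimes b_n$. By the Milnor sequence, the restriction of $f$ to $\colim a_n\boxtimes b_n$ lies in the subgroup
\[
{\lim_n}^1\Hom(a_n\boxtimes b_n,X[-1]).
\]
Represent it by maps $g_n\colon a_n\boxtimes b_n\to X[-1]$. Apply Lemma \ref{lem:uniform} again, now to the $g_n$, to obtain $a'_\bullet\to a_\bullet$ and $b'_\bullet\to b_\bullet$. By naturality of the Milnor sequence, $f$ vanishes on $\colim a'_n\boxtimes b'_n$. The cone of $\colim a'_n\boxtimes b'_n\to c\boxtimes d$ lies in $\W$, and $X\in\W^\perp$. Therefore $f=0$.

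It follows that $\widehat\A\boxtimes\widehat\B\cong\E/\W=\E/\E_\infty\cong\widehat\E$. On both sides the connective part is generated by the image of $\E_{\geq0}$.
\end{proof}

\subsection{The main theorem}\label{sec:conclusion}

\begin{theorem}\label{thm:main}
Let $\C$ and $\D$ be left complete t-categories satisfying \AB. Then $\C\boxtimes\D$ is left complete and satisfies \AB.
\end{theorem}

\begin{proof}
Choose enlargements $\A$ of $\C$ and $\B$ of $\D$, and tensor the two adjunctions of Proposition \ref{prop:retract}. Using Proposition \ref{prop:separated}, we obtain right t-exact cocontinuous functors
\begin{equation}\label{eq:Pi}
\C\boxtimes\D\xrightarrow{\ \Sigma\ }\widehat\E\xrightarrow{\ \Pi\ }\C\boxtimes\D,\qquad\Sigma\dashv\Pi,\quad\mathrm{id}\cong\Pi\Sigma.
\end{equation}
The functor from $\C\boxtimes\D$ to its left completion is thus a retract of the corresponding functor for $\widehat\E$. The latter is an equivalence, and hence so is the former.

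Since $\Pi$ is right adjoint to $\Sigma$, it preserves products and is t-exact. Since $\Sigma$ is fully faithful, so is the right adjoint $\Pi^R$ of $\Pi$, and $\Pi^R$ is left t-exact. For a family $M$ of filtered diagrams of coconnective objects we get $\Delta(M)\cong\Pi\Delta(\Pi^RM)$. This is zero, because $\E$ is compactly generated and so $\widehat\E$ satisfies \AB.
\end{proof}

Tensoring with a category that is not dualisable does not preserve limits in general. Theorem \ref{thm:main} shows that it preserves those which occur in descent.

\begin{proposition}\label{prop:descent}
Let $\C=\lim_i\C_i$ be a small limit of t-categories along t-exact cocontinuous $k$-linear functors. Suppose that $\C$, all $\C_i$, and $\D$ are left complete and satisfy \AB. Then $\C\boxtimes\D\cong\lim_i(\C_i\boxtimes\D)$.
\end{proposition}

\begin{proof}
Let $\B=\Ind\Q$ be an enlargement of $\D$. Since $\D$ is a retract of $\widehat\B$, it suffices to treat $\widehat\B$. By Theorem \ref{thm:main}, Proposition \ref{prop:converge} and Lemma \ref{lem:quotient}, $\C\boxtimes\widehat\B$ is the left completion of $\C\boxtimes\B$, and likewise for each $\C_i$.

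By (T2), $\C\boxtimes\B\cong\lim_i(\C_i\boxtimes\B)$, with transition functors given by postcomposition. A functor $\Phi\in\C\boxtimes\B$ is coconnective if and only if $\Phi(d)$ is coconnective for all $d\in\Q_{\geq0}$. So the transition functors are t-exact, and the equivalence respects the t-structures. Now take left completions.
\end{proof}

\begin{example}\label{ex:fan}
It is not enough for one factor to satisfy \AB. Let $k$ be a field, let $G=\mathbb{G}_a^{\mathbb{N}}$, and let $\D=\widehat\Der(\mathrm{Rep}\,G)$, which satisfies \AB{} by Example \ref{ex:coherent}. Let $T=\mathbb{N}^2\cup\{\infty\}$, where the points of $\mathbb{N}^2$ are isolated and the sets $\{\infty\}\cup\{(n,i):n\geq m\}$ form a basis at $\infty$. Let $\C$ be the category of $\Der(k)$-valued sheaves on $T$. It is left complete, since $T$ is metrisable of covering dimension zero \cite[\S 7.2]{HTT}. We claim that $\C\boxtimes\D$, the category of $\D$-valued sheaves on $T$, is not left complete.

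Let $X_n$ be the constant sheaf with value $k[n]$ on the open and closed subset $\{n\}\times\mathbb{N}$, extended by zero. It is $n$-connective, and its global sections are $P_n=\prod_{i\in\mathbb{N}}k[n]\in\D$. The stalk of $\bigoplus X_n$ at $\infty$ is zero. That of $\prod X_n$ is
\[
\colim_m\prod_{n\geq m}P_n=\cone\Big(\bigoplus_nP_n\to\prod_nP_n\Big).
\]
By Lemma \ref{lem:cauchy}(2), it suffices to show that this cone is nonzero.

Let $t_j\in H^1(G,k)$ be the $j$-th coordinate, and let $\xi_n\colon k\to P_n$ have components $t_{i+1}\cdots t_{i+n}$. Suppose that $\pi_0\xi_n=0$. Representing $P_n$ by a complex of injectives, we find a surjection $Q\to k$ from a finite dimensional representation on which $\xi_n$ vanishes. For large $i$, the subgroup of $G$ given by the coordinates beyond $i$ acts trivially on $Q$. Over this subgroup $Q\to k$ splits, while $t_{i+1}\cdots t_{i+n}\neq0$. This is a contradiction, so $\pi_0\xi_n\neq0$ for all $n$. If the cone were zero, the $\xi_n$ would give a map $k\to\bigoplus_n\pi_0P_n$ with infinitely many nonzero components, which is impossible.
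\end{example}

\section{The K\"unneth formula for stacks}

In this section we verify \AB{} for categories of quasi-coherent complexes and deduce Theorem \ref{intro:stacks}. Stacks and fibre products are taken in the derived sense over $k$, and $\Dqc(X)$ is the limit of the $\Der(R)$ over all $\mathrm{Spec}\,R\to X$.

\begin{definition}
A stack $X$ is \emph{coherent} if there is a faithfully flat morphism $U\to X$, with $U$ affine, which is representable by quasi-compact quasi-separated algebraic spaces. It is \emph{$\sigma$-coherent} if it is a union of coherent open substacks $V_0\subseteq V_1\subseteq\cdots$ whose inclusions $j_n\colon V_n\to X$ are quasi-compact.
\end{definition}

Quasi-compact quasi-separated algebraic stacks are coherent. So are quasi-compact spectral geometric stacks with quasi-affine diagonal. Hence all stacks in Theorem \ref{intro:stacks} are $\sigma$-coherent.

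We use the following standard facts \cite[\S 2.2.5, \S\S 6.2.3--6.3.4, Prop 9.6.1.1]{SAG}. The functor $\Dqc$ satisfies flat descent. On a quasi-compact quasi-separated algebraic space, $\Dqc$ is a compactly generated left complete t-category, and flat pullback is t-exact. Pushforward along a morphism representable by such spaces preserves colimits and commutes with base change. By descent, $\Dqc(X)$ with its standard t-structure is a left complete t-category for every $\sigma$-coherent $X$. We write $\Der_{\geq n}$ and $\Der_{\leq n}$ for the standard t-structure.

\subsection{Coherent stacks}

\begin{proposition}\label{prop:coherent}
If $X$ is coherent, then $\Dqc(X)$ satisfies \AB.
\end{proposition}

\begin{proof}
Let $p_m\colon U_m\to X$ be the \v{C}ech nerve of a cover as in the definition. The $U_m$ are quasi-compact quasi-separated algebraic spaces. Let $M$ be a family of filtered diagrams in $\Der_{\leq0}$. By descent, $M\cong\Tot(p_{\bullet*}p_\bullet^*M)$, and all terms are coconnective. So the fibre of the map from $M$ to the $n$-th partial totalisation $T_nM$ takes values in $\Der_{\leq-n-1}$.

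The functor $p_{m*}$ preserves products and colimits, and $\Dqc(U_m)$ is compactly generated. Hence
\[
\Delta(p_{m*}p_m^*M)\cong p_{m*}\Delta(p_m^*M)=0.
\]
As $T_nM$ is a finite limit of such terms, $\Delta(T_nM)=0$. Thus $\Delta(M)\in\Der_{\leq-n-1}$ for every $n$, and $\Delta(M)=0$.
\end{proof}

\subsection{Countable unions}\label{sec:noncompact}

The tensor product does not depend on the t-structures of the factors, so we are free to change them. For a stack that is not quasi-compact, we use a t-structure whose perversity is unbounded.

\begin{proposition}\label{prop:sigma}
Let $X=\bigcup_nV_n$ be $\sigma$-coherent. There are t-structures on $\Dqc(X)$ and on all $\Dqc(V_N)$ which make them left complete t-categories satisfying \AB, and for which the restriction functors are t-exact.
\end{proposition}

\begin{proof}
Put $\C=\Dqc(X)$ and $V_{-1}=\emptyset$. For $n\geq0$ let $\Gamma_n=\fib(\mathrm{id}\to j_{n-1*}j_{n-1}^*)$. This functor is right adjoint to the inclusion of the objects vanishing on $V_{n-1}$. It preserves colimits and commutes with restriction to open substacks. Set
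\[
\C_{\geq0}=\{M: M|_{V_n}\in\Der_{\geq-n}\text{ for all }n\geq0\}.
\]
This subcategory is presentable and closed under colimits and extensions, so it defines an accessible t-structure \cite[Prop 1.4.4.11]{HA}.

An object $M$ lies in $\C_{\geq0}$ exactly when each standard homotopy sheaf $\pi_{-n}M$ with $n\geq1$ vanishes on $V_{n-1}$. Hence $\C_{\geq0}$ is generated under colimits and extensions by the objects of $\Der_{\geq-n}$ that vanish on $V_{n-1}$, for $n\geq0$. Standard truncations preserve this vanishing, and therefore
\[
\C_{\leq0}=\{M:\Gamma_nM\in\Der_{\leq-n}\text{ for all }n\geq0\}.
\]
This is contained in $\Der_{\leq0}$ and closed under filtered colimits. So $\C$ is a t-category.

Let $M$ be a family of filtered diagrams in $\C_{\leq0}$. By Proposition \ref{prop:coherent},
\[
\Delta(j_{n*}j_n^*M)\cong j_{n*}\Delta(j_n^*M)=0.
\]
Hence $\Delta(M)\cong\Delta(\Gamma_{n+1}M)\in\Der_{\leq-n-1}$ for all $n$. This proves \AB.

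Apply the same construction to $V_N$ with the open substacks $V_n\cap V_N$, and call the result $\C^N$. The two displayed descriptions show that the restriction functors are t-exact. Since $\Der_{\geq0}\subseteq\C^N_{\geq0}\subseteq\Der_{\geq-N}$, each $\C^N$ is left complete. Hence so is $\C=\lim_N\C^N$.
\end{proof}

\subsection{Products and fibre products}

\begin{theorem}\label{thm:kunneth}
For $\sigma$-coherent stacks $X$ and $Y$, the functor \eqref{eq:kunneth} is an equivalence.
\end{theorem}

\begin{proof}
Give $\D=\Dqc(Y)$ the t-structure of Proposition \ref{prop:sigma}.

Suppose first that $X$ is a quasi-compact quasi-separated algebraic space. Then $\Dqc(X)$ is compactly generated, so tensoring with it preserves limits by (T2). This reduces the claim to affine $Y$, where it is clear.

Suppose next that $X$ is coherent, with \v{C}ech nerve $U_\bullet$. The totalisation may be computed using only the face maps, which are flat. By Propositions \ref{prop:coherent} and \ref{prop:descent},
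\[
\Dqc(X)\boxtimes\D\cong\Tot\big(\Dqc(U_\bullet)\boxtimes\D\big)\cong\Tot\Dqc(U_\bullet\times_kY)\cong\Dqc(X\times_kY).
\]

In general write $X=\bigcup V_N$. By Propositions \ref{prop:sigma} and \ref{prop:descent},
\[
\Dqc(X)\boxtimes\D\cong\lim_N\big(\Dqc(V_N)\boxtimes\D\big)\cong\lim_N\Dqc(V_N\times_kY)\cong\Dqc(X\times_kY).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:relative}
Let $X\to S\leftarrow Y$ be morphisms of $\sigma$-coherent stacks, where $S$ has quasi-affine diagonal. Then
\[
\Dqc(X)\boxtimes_{\Dqc(S)}\Dqc(Y)\cong\Dqc(X\times_SY).
\]
\end{corollary}

\begin{proof}
The left hand side is a pushout of commutative algebras for $\boxtimes$. It can therefore be rewritten as
\[
\big(\Dqc(X)\boxtimes\Dqc(Y)\big)\boxtimes_{\Dqc(S)\boxtimes\Dqc(S)}\Dqc(S).
\]
By Theorem \ref{thm:kunneth}, this is $\Dqc(X\times_kY)\boxtimes_{\Dqc(S\times_kS)}\Dqc(S)$. For a quasi-affine morphism $g\colon T'\to T$, the category $\Dqc(T')$ consists of the modules over $g_*\mathcal{O}$ in $\Dqc(T)$, and $g_*\mathcal{O}$ commutes with base change \cite[\S 2.5.1, \S 6.3.4]{SAG}. Apply this to the diagonal of $S$ and to its base change $X\times_SY\to X\times_kY$.
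\end{proof}

\section{The tensor product of Grothendieck categories}

We close with the comparison to the abelian tensor product. By Example \ref{ex:coherent}, the following statement contains Theorem \ref{intro:abelian}.

\begin{theorem}\label{thm:abelian}
Let $k$ be a field, and let $\G$ and $\HH$ be $k$-linear Grothendieck categories whose derived categories satisfy \AB. Then
\[
\widehat\Der(\G)\boxtimes\widehat\Der(\HH)\cong\widehat\Der(\G\boxtimes\HH).
\]
\end{theorem}

\begin{proof}
Let $\T$ be the left hand side. It is left complete by Theorem \ref{thm:main}. Passing to discrete objects is compatible with tensor products of presentable categories \cite[Ex 4.8.1.22]{HA}. So by \eqref{eq:aisle}, the heart $\T^\heartsuit$ is the tensor product of $\G$ and $\HH$ as locally presentable linear categories. This is $\G\boxtimes\HH$ by \cite[Thm 5.4]{LRS}. It remains to identify $\bigcup_n\T_{\leq n}$ with $\Der^+(\T^\heartsuit)$.

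We first check that $g\boxtimes h\in\T^\heartsuit$ for $g\in\G$ and $h\in\HH$. Lift $g$ and $h$ to objects $\tilde g$ and $\tilde h$ in the hearts of the enlargements. For connective $c$ and $d$, the complex
\[
\map(c\boxtimes d,\tilde g\boxtimes\tilde h)=\map(c,\tilde g)\otimes_k\map(d,\tilde h)
\]
is coconnective, because $k$ is a field. So $\tilde g\boxtimes\tilde h$ lies in the heart of $\E$. Its image under the t-exact functor $\Pi$ of \eqref{eq:Pi} is $g\boxtimes h$.

Next, every $Z\in\T_{\geq0}\cap\T_{\leq n}$ receives a map from an object of $\T^\heartsuit$ that is surjective on $\pi_0$. Indeed, by \eqref{eq:aisle} it receives such a map from a sum of objects $x\boxtimes y$ with $x$ and $y$ connective. As $Z$ is $n$-truncated, we may replace $x$ and $y$ by their $n$-truncations. These are represented by complexes in nonnegative homological degrees. Their terms $g$ and $h$ in degree zero give a map $g\boxtimes h\to x\boxtimes y$ that is surjective on $\pi_0$.

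Finally, let $I\in\T^\heartsuit$ be injective. We show by induction on $j\geq1$ that $\Hom(N,I[j])=0$ for all $N\in\T^\heartsuit$. For $j=1$ this is injectivity. For $j\geq2$ and $\xi\colon N\to I[j]$, apply the previous paragraph to $Z=\fib(\xi)$. This gives an epimorphism $N'\to N$ in $\T^\heartsuit$ which kills $\xi$. So $\xi$ comes from $\Hom(\ker(N'\to N),I[j-1])=0$.

By the dual of \cite[Prop 1.3.3.7]{HA}, this vanishing implies that the inclusion of the injectives extends to a t-exact equivalence $\Der^+(\T^\heartsuit)\cong\bigcup_n\T_{\leq n}$. Taking left completions finishes the proof.
\end{proof}

\end{document}
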